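\documentclass[onecolumn, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\muc}{\mu_{\mathrm{c}}}
\newcommand{\muo}{\mu_{\mathrm{o}}}

\title{Sharp Thresholds for the Peeling Algorithm\\ with Optimal and Random Initial Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse system of equations can often be solved by guessing a few variables and then repeatedly solving an equation in which few unknowns are left.
The peeling algorithm describes the variables reached in this way.
For random hypergraphs with superlinearly many hyperedges, Mori and Watanabe found the threshold for its success when the $\ell$ guessed variables are chosen at random.
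In this work, we find the sharp threshold when they are chosen optimally, for every $\ell=o(n)$ from the smallest possible constant upward.
For the random choice, we determine the success probability inside the critical window and the exact large deviation exponents on both sides of it.
The main tool is a second moment argument over layered hypergraphs in which every small set of vertices stops spreading early.
The same argument gives the asymptotic size of the smallest contagious set for bootstrap percolation on $G(n,p)$, which was known up to a constant factor.
\end{abstract}

\section{Introduction}
The peeling algorithm repeatedly deletes a hyperedge that has few vertices left, together with those vertices.
It appears in erasure decoding~\cite{luby}, in the study of random XORSAT~\cite{ibrahimi} and in the analysis of Goldreich's generator~\cite{odonnell}.
We consider the version in which $\ell$ of the $n$ vertices of a random $k$-uniform hypergraph are removed at the start, and a hyperedge is peeled once $r-1$ of its vertices are gone.
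For a random initial set with $\ell\in\omega(1)\cap o(n)$, Mori and Watanabe~\cite{mw} proved a sharp threshold at $\muc n^{r-1}/\ell^{r-2}$ hyperedges, and gave upper bounds on the probability of the atypical outcome on each side.
Thresholds for random initial sets in related hypergraph models are given in~\cite{kkm}, \cite{mn}.
However, a solver who pays for every guessed variable can look at the hypergraph before choosing them.
To our knowledge, the threshold for the best initial set was known only for $k=r=3$ and $\ell=2$, where the property is called propagation connectivity.
Coja-Oghlan, Onsj\"o and Watanabe~\cite{cow} located it up to a constant factor, and Zhou, Wang and Xu~\cite{zwx} closed the gap.

More is known for $s$-neighbor bootstrap percolation on the random graph $G(n,p)$.
For a random initial set, the threshold and its Gaussian window are due to Janson, {\L}uczak, Turova and Vallier~\cite{jltv}, and the large deviations to Torrisi, Garetto and Leonardi~\cite{tgl} and Angel and Kolesnik~\cite{ak21}.
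Feige, Krivelevich and Reichman~\cite{fkr} found the size of the smallest contagious set up to a constant factor.
Angel and Kolesnik found the sharp threshold for contagious sets of size $s$~\cite{ak18}, and proved a first moment lower bound on the smallest size in general~\cite{ak21}, whose sharpness they left open.

In this work, we determine the threshold for the best initial set for all $k$, $r$ and $\ell$, and we show that the lower bound of Angel and Kolesnik is sharp in its whole range.
We also refine the theorems of~\cite{mw} to a limit law and exact exponents.
The refinements use the vertex-by-vertex exploration of~\cite{scalia}, \cite{jltv}.
For the best initial set we apply the second moment method to layered structures, as in~\cite{ak18}.
The difficulty is that the initial sets may be large, so that two structures can overlap in many ways.
The new point is to use structures in which every small set of vertices spreads very little.
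Then an overlap either is small, and can be counted directly, or requires so many coincidences that it can be discarded.
Finally, a concentration inequality turns a weak second moment bound into a high probability statement, following an idea of Frieze~\cite{frieze}.

\section{Main results}
Throughout, integers $3\le r\le k$ are fixed, and
\[
s:=r-1,\qquad q:=k-r+1,\qquad\text{so that } k=s+q .
\]
Logarithms are natural, and rounding is omitted where it is immaterial.

\begin{definition}[Random hypergraph and peeling algorithm]
The hypergraph $G_k(n,m)$ has vertex set $[n]$, and its $m$ hyperedges are independent uniformly random $k$-sets.
The peeling algorithm first removes an \emph{initial set} of vertices.
Then, whenever a hyperedge has at least $s$ removed vertices, it removes the other vertices of that hyperedge.
\end{definition}
This is the $(k-r+2)$-peeling algorithm of~\cite{mw}.
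By symmetry, a random initial set is equivalent to a fixed one.
The threshold constant of~\cite{mw} and our threshold constant for the optimal choice are
\[
\muc:=\binom{k}{r}^{-1}\frac{(r-2)^{r-2}}{r(r-1)^{r-1}},\qquad
\muo:=\left(\frac{r-2}{k-r+1}\right)^{r-2}\muc .
\]

\begin{theorem}[Optimal initial set]\label{thm:opt}
Let $r-1\le\ell=o(n)$, and let
\[
m=\mu\,\frac{n^{r-1}}{(\ell\log(n/\ell))^{r-2}}
\]
for a constant $\mu>0$. With high probability, the following holds in $G_k(n,m)$.
If $\mu>\muo$, there is an initial set of size $\ell$ from which the peeling algorithm removes all vertices.
If $\mu<\muo$, it removes only $O(\ell\log(n/\ell))$ vertices from every initial set of size $\ell$.
\end{theorem}
Fewer than $r-1$ vertices cannot start the algorithm, so every relevant sublinear $\ell$ is covered.
No assumption such as $m=\omega(n\log n)$ is needed for removing all vertices.
For $k=r=3$ and $\ell=2$, the threshold corresponds to the hyperedge density $1/(4n\log n)$ of~\cite{cow}, \cite{zwx}.

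For the other statements, let
\begin{equation}\label{eq:theta}
\theta:=\left(\frac{n^s}{sq\binom{k}{s}m}\right)^{1/(s-1)},\qquad
L:=\log\frac n\theta,\qquad \kappa:=\frac{(s-1)^2}{sq}.
\end{equation}
We always assume $m\in\omega(n)\cap o(n^s)$, or equivalently $\theta\to\infty$ and $L\to\infty$.
In this notation, the threshold of~\cite{mw} is $\ell\sim(1-1/s)\theta$.

\begin{corollary}\label{cor:min}
If $m\in\omega(n)\cap o(n^s/\log^{s-1}n)$, then with high probability the smallest initial set from which all vertices of $G_k(n,m)$ are removed has size $(1+o(1))\kappa\theta/L$.
\end{corollary}

The next two theorems concern a fixed initial set.
Let $\Phi$ be the standard normal distribution function, and let
\begin{equation}\label{eq:lstar}
\ell_*:=\max_{0\le t\le2\theta}\left\{n-(n-t)\exp\left(\frac{km}{n}\Pr\bigl(\mathrm{Binom}(k-1,t/n)\ge s\bigr)\right)\right\}.
\end{equation}
The expression in braces is $t-t^s/(s\theta^{s-1})+O(\theta^2/n)$, so $\ell_*=(1-1/s)\theta+O(\theta^2/n)$.

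\begin{theorem}[Critical window]\label{thm:window}
Fix an initial set of size $\ell=o(n)$, and let $z:=(\ell-\ell_*)/\sqrt{q\theta/s}$.
The peeling algorithm removes more than $n-\theta$ vertices of $G_k(n,m)$ with probability $\Phi(z)+o(1)$, and at most $2\theta$ vertices with probability $1-\Phi(z)+o(1)$.
It removes all vertices with probability
\[
\Phi(z)\exp\{-ne^{-km/n}\}+o(1).
\]
\end{theorem}
For example, if $\ell\in\omega(1)\cap o(n^{2/3})$ and $m=\muc\bigl(1+x\sqrt{q(r-2)/\ell}\,\bigr)n^{r-1}/\ell^{r-2}$ with $x$ fixed, then all vertices are removed with probability tending to $\Phi(x)$.

\begin{theorem}[Exact exponents]\label{thm:ld}
Fix an initial set of size $\ell\in\omega(1)\cap o(n)$, and let $m=\mu n^{r-1}/\ell^{r-2}$ for a constant $\mu>0$.
Put $\alpha:=(\mu/\muc)^{1/(s-1)}$, $\alpha':=(1-1/s)\alpha$ and $h(y):=1-y+y\log y$.
If $\mu<\muc$, at least $n/2$ vertices are removed with probability $\exp\{-(\kappa h(\alpha)+o(1))\theta\}$.
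If $\mu>\muc$, fewer than $n/2$ vertices are removed with probability $\exp\{-(I(\alpha)+o(1))\theta\}$, where
\[
I(\alpha):=\min_{x\ge\alpha'}\ \frac{x^s}{sq}\,h\!\left(\frac{s(x-\alpha')}{x^s}\right).
\]
\end{theorem}
Here $\ell\sim\alpha'\theta$.
Above the threshold, the theorem shows that the exponent in the upper bound of~\cite{mw} is exact.
Below the threshold it improves their exponent, which for $k=r=3$ and $\alpha\to0$ tends to $0.32\ldots$ instead of $1/2$.

Finally, in $s$-neighbor bootstrap percolation on a graph, a vertex becomes infected once $s$ of its neighbors are infected.
A set is \emph{contagious} if it eventually infects all vertices.

\begin{theorem}[Contagious sets in $G(n,p)$]\label{thm:gnp}
Fix $s\ge2$. Let $s\le\ell=o(n)$ and $np^s=\mu\,(\ell\log(n/\ell))^{1-s}$ for a constant $\mu>0$.
With high probability, $G(n,p)$ has a contagious set of size $\ell$ if $\mu>(s-1)!\,((s-1)^2/s)^{s-1}$, and has none if $\mu$ is smaller than this constant.
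Consequently, if $np\in\omega(1)\cap o((n/\log n)^{1-1/s})$, then with high probability the smallest contagious set has size
\[
(1+o(1))\,\frac{(s-1)^3\,((s-1)!)^{1/(s-1)}}{s^2}\cdot\frac{n}{(np)^{s/(s-1)}\log(np)} .
\]
\end{theorem}
The nonexistence part and the case $\ell=s$ are due to Angel and Kolesnik~\cite{ak21}, \cite{ak18}.
The existence part is proved in Appendix~\ref{apx:gnp}.
Our existence proofs do not give efficient algorithms for finding the sets.

\section{Closures, stopping sets and the Poisson model}
\begin{definition}[Closure and stopping set]
A set of vertices is \emph{closed} if it contains every hyperedge that it meets in at least $s$ vertices.
The \emph{closure} $\langle S\rangle$ is the smallest closed set containing $S$.
The complement of a closed set is a \emph{stopping set}.
\end{definition}
The algorithm started from $S$ removes exactly $\langle S\rangle$.

In the proofs we use the \emph{Poisson model}, in which the $k$-sets have independent Poisson multiplicities with mean $p:=m/\binom nk$.
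We write
\begin{equation}\label{eq:lambda}
\lambda:=\frac{pn^q}{q!}\sim\frac{(s-1)!}{q\,\theta^{s-1}},\qquad N:=\lceil\theta L^2\rceil=o(n).
\end{equation}
It suffices to prove our results in this model.
Indeed, all the events concerned are monotone in the set of hyperedges, and $G_k(n,m)$ can be placed between the Poisson models with parameters $(1\pm\delta)m$, except with probability $2e^{-\Omega(\delta^2m)}$.
For Theorem~\ref{thm:ld}, take $\delta=(\theta/m)^{1/4}$, so that $\delta\to0$ and $\delta^2m=\omega(\theta)$.
For the other results, take $\delta=(m\theta)^{-1/4}$.
Then $\delta^2m\to\infty$, the value $\ell_*$ changes by $O(\delta\theta)=o(\sqrt\theta)$, and $\exp\{-ne^{-km/n}\}$ changes by $o(1)$ because $\delta\log n\to0$.

\section{Analysis of stopping sets}\label{sec:stop}
The following two lemmas are first moment estimates of the kind used in~\cite{mw}.
They are proved in Appendices~\ref{apx:mid} and~\ref{apx:small}.

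\begin{lemma}[Intermediate stopping sets]\label{lem:mid}
With probability $1-e^{-\omega(\theta)}$, no closed set has size in $[N,\,n-\theta/L^2]$.
\end{lemma}

\begin{lemma}[Small stopping sets]\label{lem:small}
If $km/n\ge\log n-O(1)$, then with high probability every stopping set of size at most $\theta$ consists of isolated vertices.
\end{lemma}

Thus the question is whether a closure reaches size $N$.
The next two theorems answer it for the best initial set, and are proved in Sections~\ref{sec:evo} and~\ref{sec:second}, respectively.

\begin{theorem}\label{thm:lower}
If $\ell L\le\gamma\theta$ for a constant $\gamma<\kappa$, then with high probability $|\langle S\rangle|<\theta$ for every set $S$ of size $\ell$.
\end{theorem}

\begin{theorem}\label{thm:second}
If $\ell\ge s$ and $\gamma\theta\le\ell L=O(\theta)$ for a constant $\gamma>\kappa$, then some set $S$ of size $\ell$ satisfies $|\langle S\rangle|\ge N$ with probability at least
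\[
(1-o(1))\exp\{-\theta e^{-L/(2s)}\}.
\]
\end{theorem}

To amplify this probability, we use the following consequence of Talagrand's convex distance inequality~\cite[Theorem~4.1.1]{talagrand}.
Let $\cB$ and $\cB'$ be events in a product probability space.
Suppose that each point of $\cB$ has a set of at most $w$ coordinates such that every point of $\cB'$ differs from it in at least $y$ of them. Then
\begin{equation}\label{eq:tal}
\Pr(\cB)\Pr(\cB')\le\exp\{-y^2/(4w)\}.
\end{equation}

\begin{corollary}\label{cor:upper}
Under the assumptions of Theorem~\ref{thm:second}, with high probability some set $S$ of size $\ell$ satisfies $\langle S\rangle=[n]$.
\end{corollary}
\begin{proof}
Fix $\epsilon\in(0,1/s)$ with $(1-\epsilon)\gamma>\kappa$.
Then Theorem~\ref{thm:second} applies to $\ell':=\lceil(1-\epsilon)\ell\rceil\ge s$.
Let $\cB$ be the event that some set of size $\ell'$ has a closure of size at least $N$.
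Let $\cB'$ be the event that no set of size at most $\ell'+\theta/L^2$ has such a closure.

If $\theta<L^7$, then $\Pr(\cB)\to1$, and hence $\Pr(\cB')\to0$.
Suppose that $\theta\ge L^7$.
The event $\cB$ is certified by at most $N$ hyperedges.
If another hypergraph lacks at most $\theta/(kL^2)$ of them, we can add the vertices of the missing hyperedges to the initial set, so that hypergraph is not in $\cB'$.
Hence \eqref{eq:tal} gives
\[
\Pr(\cB')\le2\exp\{\theta e^{-L/(2s)}-\Omega(\theta/L^6)\}\to0 .
\]

So with high probability some set of size at most $\ell'+\theta/L^2$ has a closure of size at least $N$.
By Lemma~\ref{lem:mid}, this closure misses fewer than $\theta/L^2$ vertices, which we also add to the initial set.
Since $2\theta/L^2<\epsilon\ell$, the resulting set has at most $\ell'+\lfloor\epsilon\ell\rfloor=\ell$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt} and Corollary~\ref{cor:min}]
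For $m$ as in Theorem~\ref{thm:opt}, we have $\theta=\Theta(\ell\log(n/\ell))$, $L\sim\log(n/\ell)$ and $\ell L/\theta\to\kappa(\mu/\muo)^{1/(s-1)}$.
Thus Theorem~\ref{thm:lower} and Corollary~\ref{cor:upper} give the two assertions.
In Corollary~\ref{cor:min} we have $\theta/L\to\infty$, and we apply the same two results with $\ell=\lfloor(1\pm\epsilon)\kappa\theta/L\rfloor$.
\end{proof}

\section{Evolution of the number of removed vertices}\label{sec:evo}
\subsection{The Markov chain}
Fix an initial set $S$ of size $\ell$ and \emph{mark} its vertices.
At step $t=1,2,\dotsc$, we \emph{explore} the unexplored vertex $v_t$ that was marked earliest, with ties broken by label.
That is, we examine all $k$-sets consisting of $v_t$, of $s-1$ vertices among $v_1,\dotsc,v_{t-1}$, and of $q$ of the $n-t$ unexplored vertices.
We mark all vertices of the hyperedges found.
Let $A_t$ be the number of marked vertices after step $t$, with $A_0=\ell$.
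Every $k$-set is examined when its $s$-th vertex is explored, and at no other step.
Hence the process ends at
\[
\tau:=\min\{t: A_t=t\}=|\langle S\rangle| .
\]
Let $\xi_t$ be the number of hyperedges found at step $t$.
It is independent of the earlier steps and is Poisson with mean
\begin{equation}\label{eq:nu}
\nu_t:=p\binom{t-1}{s-1}\binom{n-t}{q}=(1+o(1))\frac{(t-1)\dotsm(t-s+1)}{q\,\theta^{s-1}},
\end{equation}
uniformly for $t\le N$.
The unexplored parts of these hyperedges are independent uniformly random $q$-sets of unexplored vertices.
For $t>\tau$, we let $\xi_t$ be further independent Poisson variables with means $\nu_t$.

\subsection{Dominating random walk}
For $t\le\tau$, we have
\begin{equation}\label{eq:dom}
t\le A_t\le\ell+q\sum_{u\le t}\xi_u .
\end{equation}
For $\alpha\in(0,1)$, let $\alpha':=(1-1/s)\alpha$ and $\beta(x):=\max\{\alpha,x\}^{1-s}$ on $[0,1]$.
Direct integration gives
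\begin{equation}\label{eq:int}
\int_{\alpha'}^1\log\beta(x)\,dx-\int_0^1x^{s-1}(\beta(x)-1)\,dx
=\int_0^1x^{s-1}h(\beta(x))\,dx=q\kappa h(\alpha).
\end{equation}

\begin{lemma}\label{lem:ldupper}
If $\ell\sim\alpha'\theta$ with $\alpha\in(0,1)$, then $\Pr(\tau\ge\theta)\le\exp\{-(\kappa h(\alpha)+o(1))\theta\}$.
\end{lemma}
\begin{proof}
We combine the constraints \eqref{eq:dom} by summation by parts, a device also used in~\cite{zwx}.
The numbers $c_t:=\log\beta(t/\theta)$, $t\le\theta$, are nonnegative and nonincreasing.
If $\tau\ge\theta$, then $q\sum_{u\le t}\xi_u\ge\max\{t-\ell,0\}$ for all $t\le\theta$, and therefore $q\sum_{t\le\theta}c_t\xi_t\ge\sum_{\ell<t\le\theta}c_t$.
By the Chernoff bound,
\[
\Pr(\tau\ge\theta)\le\exp\Bigl\{\sum_{t\le\theta}\nu_t(e^{c_t}-1)-\frac1q\sum_{\ell<t\le\theta}c_t\Bigr\}.
\]
The lemma follows from \eqref{eq:nu} and \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
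Choose $\alpha>0$ so small that $\kappa h(\alpha)>\gamma$.
Since $\ell=o(\theta)$ and closures are monotone, the bound of Lemma~\ref{lem:ldupper} applies to each set of size $\ell$.
There are at most $\exp\{(\gamma+o(1))\theta\}$ such sets, so the union bound completes the proof.
\end{proof}

\subsection{Dominated random walk}
Process the hyperedges found at each step one at a time.
While fewer than $N$ vertices are marked, each of them marks $q$ new vertices with conditional probability at least $1-\epsilon_n$, where $\epsilon_n:=qN/(n-N)\to0$.
By thinning, we obtain Poisson variables $\underline\xi_t$ with means $(1-\epsilon_n)\nu_t$, each independent of everything before step $t$, such that
\begin{equation}\label{eq:sub}
A_t-A_{t-1}\ge q\underline\xi_t\quad\text{for all } t\le\tau,\ \text{ on the event }\{\tau<N\}.
\end{equation}

\begin{lemma}\label{lem:super}
For every $\epsilon>0$ there is $c>0$ such that the following holds for large $n$.
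If $t\ge(1+\epsilon)\theta$ and the process has not ended by step $t$, then, given the first $t$ steps, $\tau<N$ has probability at most $e^{-c(A_t-t)}$.
\end{lemma}
\begin{proof}
For $t<u\le N$ we have $q\E[\underline\xi_u]\ge1+\epsilon/2$.
Hence $\E[\exp\{-c(q\underline\xi_u-1)\}]\le1$ for a small constant $c$.
By the maximal inequality for supermartingales, the partial sums of $q\underline\xi_u-1$ reach $-(A_t-t)$ with probability at most $e^{-c(A_t-t)}$.
Now use \eqref{eq:sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
By Lemma~\ref{lem:mid}, we may replace $n/2$ by $N$.

Let $\mu<\muc$. The upper bound is Lemma~\ref{lem:ldupper}.
By \eqref{eq:sub}, $\tau\ge N$ holds on the event $\mathcal E$ that $\ell+q\sum_{u\le t}\underline\xi_u-t>0$ for all $t<N$.
Fix $\epsilon>0$, and let $\mathbb Q$ be the law of $(\underline\xi_t)$ obtained by multiplying the mean of $\underline\xi_t$ by $(1+\epsilon)\beta(t/\theta)$ for $t\le\theta$.
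The function $\alpha'+\int_0^x\beta(y)y^{s-1}dy-x$ is positive on $[0,\alpha)$ and zero on $[\alpha,1]$.
So under $\mathbb Q$, the walk in $\mathcal E$, with time and space divided by $\theta$, converges in probability, uniformly on $[0,2]$, to a strictly positive function.
After time $2\theta$ it stays positive with high probability, as in Lemma~\ref{lem:super}.
Thus $\mathbb Q(\mathcal E)\to1$.
Under $\mathbb Q$, the log likelihood ratio of $\mathbb Q$ to the original law has variance $O(\theta)$ and mean
\[
\frac\theta q\int_0^1x^{s-1}h\bigl((1+\epsilon)\beta(x)\bigr)\,dx+o(\theta).
\]
Letting $\epsilon\to0$ and using \eqref{eq:int}, we obtain $\Pr(\mathcal E)\ge\exp\{-(\kappa h(\alpha)+o(1))\theta\}$.

Let $\mu>\muc$. Then $s(x-\alpha')<x^s$ for all $x\ge\alpha'$.
For $t=x\theta$ with $x=O(1)$, both $\sum_{u\le t}\xi_u$ and $\sum_{u\le t}\underline\xi_u$ are Poisson with mean $(1+o(1))\theta x^s/(sq)$.
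A Poisson variable with mean $\Lambda\to\infty$ is at most $y\Lambda$ with probability $\exp\{-(h(y)+o(1))\Lambda\}$, uniformly for $y\in[0,1]$.
By \eqref{eq:dom}, $\ell+q\sum_{u\le t}\xi_u\le t$ implies $\tau\le t$, which gives the lower bound.
By \eqref{eq:sub}, $\tau=t<N$ implies $\ell+q\sum_{u\le t}\underline\xi_u\le t$.
For a large constant $B$, this event has probability at most $\exp\{-(I(\alpha)+o(1))\theta\}$ if $t\le B\theta$, and at most $e^{-t}$ if $t>B\theta$.
Summing over $t$ gives the upper bound.
\end{proof}

\subsection{The critical window}
The two walks are too far apart to locate the window for large $\theta$, so we use an exact martingale.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We begin with the first two assertions.
By monotonicity in $\ell$, we may assume that $z$ is bounded.
For $t\le2\theta$, put
\[
H_t:=\sum_{u\le t}\frac{q\nu_u}{n-u}=O(\theta/n),\qquad
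\psi(t):=n-(n-t)e^{H_t},\qquad M_t:=\sum_{u\le t}(\xi_u-\nu_u).
\]
The quantity $H_t/p=\sum_{u\le t}\binom{u-1}{s-1}\binom{n-1-u}{q-1}$ counts the $(k-1)$-subsets of $[n-1]$ with at least $s$ elements in $[t]$.
Comparing sampling with and without replacement, we see that $H_t$ differs from the exponent in \eqref{eq:lstar} by $O(m\theta^{s-1}/n^{s+1})=O(1/n)$.
Therefore
\begin{equation}\label{eq:psi}
\max_{t\le2\theta}\psi(t)=\ell_*+O(1),\qquad \psi(t)=t-\frac{t^s}{s\theta^{s-1}}+o(\theta).
\end{equation}

At step $t\le\tau$, each unmarked vertex stays unmarked with conditional probability $e^{-(H_t-H_{t-1})}$.
Hence $e^{H_t}(n-A_t)$, stopped at $\tau$, is a martingale.
Write $A_t-A_{t-1}=q\xi_t-\chi_t$, where $\chi_t$ counts the marks given to vertices that were already marked.
The increment of the martingale is $-q(\xi_t-\nu_t)$ plus
\[
-q(e^{H_t}-1)(\xi_t-\nu_t)+e^{H_t}\bigl(\chi_t-\E[\chi_t\mid\text{first $t-1$ steps}]\bigr).
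\]
Let $\Delta_t$ be the sum of these last expressions over the steps up to $\min\{t,\tau\}$.
Then, for $t\le\min\{\tau,2\theta\}$,
\begin{equation}\label{eq:mart}
e^{H_t}(A_t-t)=\ell-\psi(t)+qM_t-\Delta_t .
\end{equation}
Given the earlier steps and $\xi_t$, the mean of $\chi_t^2$ is at most $(q\xi_t)^2(A_{t-1}+q\xi_t)/(n-t)$.
By \eqref{eq:dom}, each increment of the martingale $\Delta$ therefore has variance $O(\theta/n)$.
Doob's inequality gives $\max_{t\le2\theta}|\Delta_t|=o(\sqrt\theta)$ in probability.

By \eqref{eq:mart}, $\tau>2\theta$ if and only if $\ell>\max_{t\le2\theta}\{\psi(t)-qM_t+\Delta_t\}$.
For fixed $\epsilon>0$, \eqref{eq:psi} gives $\psi(t)\le\ell_*-\Omega(\theta)$ when $|t-\theta|>\epsilon\theta$.
Moreover, $\max_{t\le2\theta}|M_t|$ has second moment $O(\theta)$, and $\max_{|t-\theta|\le\epsilon\theta}|M_t-M_\theta|$ has second moment $O(\epsilon\theta)$.
So the maximum above is $\ell_*-qM_\theta+o(\sqrt\theta)$ in probability.
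The variable $M_\theta$ is centered Poisson, and $qM_\theta$ has variance $(1+o(1))q\theta/s$.
Hence $\Pr(\tau>2\theta)=\Phi(z)+o(1)$.
When $\tau>2\theta$, \eqref{eq:psi} and \eqref{eq:mart} show that $A_{2\theta}-2\theta=\Omega(\theta)$, except with probability $o(1)$.
Lemmas~\ref{lem:super} and~\ref{lem:mid} now give the first two assertions.

For the last assertion, pass to a subsequence along which $km/n-\log n\to b\in[-\infty,\infty]$.
If $b=\infty$, then with high probability no vertex is isolated, and Lemma~\ref{lem:small} applies.
Let $b$ be finite.
By Lemmas~\ref{lem:mid} and~\ref{lem:small}, up to an event of probability $o(1)$, all vertices are removed if and only if $\tau\ge N$ and no vertex outside $S$ is isolated.
Halt the exploration when it ends or when $A_t\ge N$.
By \eqref{eq:dom}, with high probability only $o(n)$ vertices are then marked.
The examined $k$-sets containing a given unmarked vertex are not hyperedges, and their number times $p$ is $O(pN^sn^{q-1})=O(L^{2s}e^{-L})=o(1)$.
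Thus, for fixed $j$, any $j$ unmarked vertices are all isolated with conditional probability $\exp\{-jkm/n+o(1)\}$.
By the method of moments, the number of isolated vertices outside $S$ is conditionally asymptotically Poisson with mean $e^{-b}$, which proves the assertion.
If $b=-\infty$, the same calculation without exploration, together with monotonicity in $m$, shows that some vertex outside $S$ is isolated with high probability.
\end{proof}

\section{Second moment of the number of witnesses}\label{sec:second}
This section proves Theorem~\ref{thm:second}.
Let $g(x):=x-1-\log x$. Since $\int_0^1g(x^{s-1})\,dx=q\kappa$, we can fix $\eta\in(0,1/2)$ such that
\begin{equation}\label{eq:eta}
\kappa_\eta:=\frac1q\int_0^{1+\eta}g(x^{s-1})\,dx<(1-\eta)\gamma .
\end{equation}
Put
\[
K:=\lceil(\log L)^2\rceil,\qquad a:=K\ell,\qquad t_{-1}:=0,\qquad t_j:=\ell+jqa\quad(j\ge0).
\]
Let $J$ be the least integer with $t_{J-1}\ge(1+\eta)\theta$, and let $T:=t_J$.
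Since $\ell=\Theta(\theta/L)$, we have $a\to\infty$, $a\log L=o(\theta)$, $J\le L$ and $T\sim(1+\eta)\theta$.

\subsection{Sparse templates}
Divide the set $[T]$ of \emph{positions} into \emph{layers} $V_j:=[t_j]\setminus[t_{j-1}]$, $0\le j\le J$.
Divide each layer with $j\ge1$ into $a$ \emph{blocks} of size $q$.
For $j\ge1$, the number of $s$-subsets of $[t_{j-1}]$ that meet $V_{j-1}$ is
\[
b_j:=\binom{t_{j-1}}{s}-\binom{t_{j-2}}{s}\ \ge\ b_1=\binom\ell s .
\]

\begin{definition}[Sparse template]
A \emph{template} $P$ assigns to each block $Q\subseteq V_j$ a \emph{parent set} $P(Q)$, which is an $s$-subset of $[t_{j-1}]$ meeting $V_{j-1}$.
For $D\subseteq[T]$, let $D^+$ be the smallest superset of $D$ that contains each block whose parent set it contains.
The template is \emph{sparse} if $|D^+|\le K^3|D|$ for all $D$ with
\begin{equation}\label{eq:adm}
|D|\le s\ell\qquad\text{and}\qquad|D\cap V_0|\le(1-\eta)\ell .
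\end{equation}
\end{definition}
Thus $V_0$ generates all of $[T]$, whereas in a sparse template a set of comparable size that misses a fraction $\eta$ of $V_0$ generates very little.

\begin{lemma}\label{lem:sparse}
A uniformly random template is sparse with high probability.
\end{lemma}
\begin{proof}
Fix a nonempty $D$ satisfying \eqref{eq:adm}, and let $w:=|D|$.
Reveal the parent sets one by one, layer after layer.
Call a block $Q$ \emph{reached} if $P(Q)\subseteq D^+$, and put $\rho_j:=|D^+\cap V_j|/|V_j|$.
Given the earlier layers, the blocks of $V_j$ are reached independently, each with probability at most
\begin{equation}\label{eq:reach}
\rho_{j-1}\max_{i<j}\rho_i .
\end{equation}
Indeed, given that the parent set has $s_i$ elements in $V_i$ for each $i$, the probability is at most $\prod_i\rho_i^{s_i}$, where $s_{j-1}\ge1$ and $\sum_is_i\ge2$.

We first bound the densities. We have $\rho_0\le1-\eta$.
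If $\rho_i\le1-\eta$ for all $i<j$, then $\rho_j$ is stochastically at most $\mathrm{Binom}(a,(1-\eta)^2)/a+s/K$.
This exceeds $1-\eta$ with probability $e^{-\Omega(K\ell)}$.
There are at most $L$ layers and $L^{O(\ell)}$ sets $D$, and $K=\omega(\log L)$.
So with high probability,
\begin{equation}\label{eq:dens}
\rho_j\le1-\eta\quad\text{for all $j$ and all $D$ satisfying \eqref{eq:adm}.}
\end{equation}

Next, let $y:=K^2w$.
Suppose that $D$ satisfies the inequalities in \eqref{eq:dens} and that at least $y$ blocks are reached.
Consider the process up to the $y$-th reached block.
We have $\rho_0\le w/\ell$, and every other completed layer has $\rho_i\le(qy+w)/(qa)\le2Kw/\ell$.
So all these densities are at most $\delta:=\min\{1-\eta,\,2Kw/\ell\}$.
By \eqref{eq:reach}, the conditional probabilities $\pi_i$ that the successive blocks are reached satisfy
\[
\sum_i\pi_i\le\delta\sum_ja\rho_{j-1}\le\delta(Kw+y+w)\le\delta'y,\qquad\text{where }\delta':=(1+2/K)\delta\le1-\eta/2 .
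\]
If $Z_i$ indicates that the $i$-th block is reached, the partial products of $(1/\delta')^{Z_i}\exp\{-(1/\delta'-1)\pi_i\}$ form a supermartingale.
Hence the supposed event has probability at most $\sigma^y$, where
\[
\sigma:=\delta'e^{1-\delta'}\le\min\{1-c,\ 6Kw/\ell\}
\]
for a constant $c=c(\eta)>0$.
The union bound over $D$ gives
\[
\sum_{w\ge1}\left(\frac{eT}{w}\cdot\frac{6Kw}{\ell}\,(1-c)^{K^2-1}\right)^w
=\sum_{w\ge1}\Bigl(O(KL)(1-c)^{K^2}\Bigr)^w=o(1).
\]
If fewer than $y$ blocks are reached, then $|D^+|\le w+qK^2w\le K^3w$.
\end{proof}

\subsection{Witnesses and their first moment}
\begin{definition}[Witness]
A \emph{witness} $W=(P,\phi)$ consists of a sparse template $P$ and an injection $\phi:[T]\to[n]$.
We view it as a hypergraph with vertex set $V(W):=\phi([T])$ and the $aJ$ distinct hyperedges $\phi(P(Q)\cup Q)$.
Its initial set is $\phi(V_0)$.
Let $\Gamma(W)$ be the family of $k$-sets with at least $s$ vertices in $\phi([t_{J-1}])$.
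The event $\cA_W$ says that each hyperedge of $W$ has multiplicity one and every other member of $\Gamma(W)$ has multiplicity zero.
\end{definition}
Let $X$ be the number of witnesses $W$ for which $\cA_W$ occurs.
All the events $\cA_W$ have the same probability $\pi:=p^{aJ}e^{-p|\Gamma(W)|}$.

The hyperedge of a block in $V_i$ has at least $s$ vertices in $\phi([t_{j-1}])$ if and only if $i\le j$.
So on $\cA_W$, for each $j\le J$, the first $t_{j-1}$ steps of the exploration from $\phi(V_0)$ explore exactly $\phi([t_{j-1}])$ and mark exactly $\phi([t_j])$.
In particular, the hypergraph and the initial set determine the layers, the blocks and the parent sets of $W$, up to reordering.
Hence each initial set belongs to at most
\[
R:=\ell!\,\bigl(a!\,(q!)^a\bigr)^J
\]
witnesses counted by $X$.

\begin{lemma}\label{lem:first}
$\E[X]\ge R\binom n\ell\exp\{-(\kappa_\eta+o(1))\theta\}$.
\end{lemma}
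\begin{proof}
By Lemma~\ref{lem:sparse}, there are $(1-o(1))\frac{n!}{(n-T)!}\prod_jb_j^a$ witnesses.
Also $(n-\ell)!/(n-T)!=n^{qaJ}e^{-o(\theta)}$ and $p|\Gamma(W)|\le\lambda\binom{t_{J-1}}{s}=\lambda\sum_jb_j$.
By Stirling's formula and $J\log a=o(\theta)$,
\begin{equation}\label{eq:first}
\frac{\E[X]}{R\binom n\ell}\ge e^{-o(\theta)}\prod_{j=1}^J\frac{(\lambda b_j)^ae^{-\lambda b_j}}{a!}
=\exp\Bigl\{-a\sum_{j=1}^Jg(\lambda b_j/a)-o(\theta)\Bigr\}.
\end{equation}
By \eqref{eq:lambda} and $\ell=\Theta(\theta/L)$,
\begin{equation}\label{eq:b1}
\lambda b_1/a=\Theta(L^{1-s}/K)\ge L^{-s}.
\end{equation}
For $j=1,2$ we thus have $L^{-s}\le\lambda b_j/a\le1$, so these terms contribute $O(a\log L)=o(\theta)$.
For $j\ge3$, the identity $b_j=\sum_{t_{j-2}\le t<t_{j-1}}\binom{t}{s-1}$ gives
\[
(1-o(1))(t_{j-2}/\theta)^{s-1}\le\lambda b_j/a\le(1+o(1))(t_{j-1}/\theta)^{s-1}.
\]
The terms with $t_j\le\epsilon\theta$ therefore contribute $O(\epsilon\log(1/\epsilon))\theta$.
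The other terms form a Riemann sum for the integral in \eqref{eq:eta}, with mesh $qa/\theta\to0$.
Letting $\epsilon\to0$ proves the lemma.
\end{proof}

\subsection{Large overlaps}
Fix a witness $W$.
For a subhypergraph $F$ of $W$ with $u$ vertices and $f$ hyperedges, let
\[
d(F):=u-qf .
\]
A \emph{source} of $F$ in $W$ is a vertex of $F$ that does not lie in the block of any hyperedge of $F$.
Since blocks are disjoint, $F$ has exactly $d(F)$ sources in any witness containing it.
For a witness $W'$, let $W\cap W'$ consist of the common vertices and the common hyperedges.
We call the overlap \emph{large} if $d(W\cap W')>(1-\eta)\ell$, and \emph{small} otherwise.

\begin{lemma}\label{lem:large}
Uniformly in $W$, the sum of $\Pr(\cA_{W'}\mid\cA_W)$ over the witnesses $W'$ with large overlap is $o(\E[X])$.
\end{lemma}
\begin{proof}
Condition on $\cA_W$. The $k$-sets outside $\Gamma(W)$ keep their independent Poisson multiplicities.
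Choose a uniformly random set $S'$ of size $\ell$, and run the exploration from $S'$ for at most $T$ steps.
Count one \emph{hit} for each vertex of $S'\cap V(W)$.
Whenever a hyperedge not in $W$ is found, count one hit for each of its unexplored vertices in $V(W)$.
Let $Y$ be the total number of hits.
If $W'$ has initial set $S'$ and $\cA_{W'}$ occurs, then each source of $W\cap W'$ in $W'$ gives a hit.
So the sum in question is at most $R\binom n\ell\Pr(Y>(1-\eta)\ell\mid\cA_W)$.

Let $\zeta:=n/(TL)$, so that $\log\zeta\sim L$.
The initial hits satisfy $\E[\zeta^{|S'\cap V(W)|}]\le(1+\zeta T/n)^\ell\le e^{\ell/L}$.
Given the past, the hits of one step have generating function at $\zeta$ at most
\[
\exp\Bigl\{pT^{s-1}\sum_{i=1}^q(\zeta T)^in^{q-i}\Bigr\}=\exp\{O(1/L)\},
\]
because $pn^qT^{s-1}=O(1)$.
Hence $\E[\zeta^Y\mid\cA_W]=e^{o(\theta)}$, and Markov's inequality gives
\begin{equation}\label{eq:hits}
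\Pr(Y>(1-\eta)\ell\mid\cA_W)\le\exp\{-(1-\eta)\gamma\theta+o(\theta)\}.
\end{equation}
The lemma follows from \eqref{eq:eta} and Lemma~\ref{lem:first}.
\end{proof}

\subsection{Small overlaps}
\begin{lemma}\label{lem:smallov}
Uniformly in $W$, the sum of $\Pr(\cA_{W'}\mid\cA_W)$ over the witnesses $W'$ with small overlap is at most $(1+o(1))\exp\{\theta e^{-L/(2s)}\}\,\E[X]$.
\end{lemma}
\begin{proof}
Suppose that $W\cap W'$ has $u$ vertices and $f$ hyperedges.
The probability of $\cA_W\cap\cA_{W'}$ is either $0$ or $p^{2aJ-f}e^{-p|\Gamma(W)\cup\Gamma(W')|}$.
A member of $\Gamma(W)\cap\Gamma(W')$ contains $s$ common vertices, or at least $s+1$ vertices of $V(W)\cup V(W')$.
Hence
\[
p|\Gamma(W)\cap\Gamma(W')|\le pu^sn^q+p(2T)^{s+1}n^{q-1}=O(u+\theta e^{-L}),
\]
and so $\Pr(\cA_{W'}\mid\cA_W)\le\pi p^{-f}e^{O(u+\theta e^{-L})}$.
Now let $W'$ be formed from a uniformly random template and an independent uniformly random injection.
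By Lemma~\ref{lem:sparse}, the sum in question divided by $\E[X]$ is at most
\begin{equation}\label{eq:sumF}
(1+o(1))\,e^{O(\theta e^{-L})}\sum_{F\subseteq W,\ d(F)\le(1-\eta)\ell}e^{O(u)}p^{-f}\Pr(F\subseteq W'),
\end{equation}
where $u$ and $f$ now refer to $F$.

We bound $\Pr(F\subseteq W')$, writing $d=d(F)$.
If $F\subseteq W'$, each hyperedge of $F$ splits into a parent set and an ordered block of $W'$.
There are at most $(k!)^f$ splittings.
For each feasible splitting, fix an order of the hyperedges in which every parent is a source or lies in an earlier block.
Choose the positions of the $d$ sources, in at most $T^d$ ways, and then go through the hyperedges in order.
The positions of the parents are already known, and they determine the layer of the block.
So there are at most $a$ choices for the block, which must differ from those chosen before.
Independently of the others, it has the required parent set with probability at most $1/b_1$.
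Finally, the injection sends the $u$ chosen positions to the required vertices with probability at most $(n-T)^{-u}$.
Using $u=d+qf$ and \eqref{eq:b1}, we obtain
\begin{equation}\label{eq:spread}
p^{-f}\Pr(F\subseteq W')\le e^{O(u)}\left(\frac{a}{\lambda b_1}\right)^f\left(\frac Tn\right)^d\le L^{O(u)}e^{-Ld}.
\end{equation}

It remains to count the hypergraphs $F$.
Let $D$ be the set of positions of the sources of $F$ in $W$.
It has size $d\le(1-\eta)\ell$, so it satisfies \eqref{eq:adm}.
By induction on the layer, all vertices of $F$ have positions in $D^+$.
Since the template of $W$ is sparse, $u\le|D^+|\le K^3d$.
The set $D^+$ spans at most $|D^+|$ hyperedges, so at most $4^{K^3d}$ hypergraphs $F$ give the same $D$.
The sum in \eqref{eq:sumF} is therefore at most
\[
\sum_{d\ge0}\binom Td\bigl(L^{O(K^3)}e^{-L}\bigr)^d\le\exp\{Te^{-L+o(L)}\},
\]
since $K^3\log L=o(L)$. This proves the lemma.
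\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Lemmas~\ref{lem:large} and~\ref{lem:smallov} give $\E[X^2]\le(1+o(1))\exp\{\theta e^{-L/(2s)}\}\E[X]^2$.
Let $X'\le X$ count only those witnesses whose initial set has a closure of size at least $N$.
The event $\cA_W$ is determined by the first $t_{J-1}\ge(1+\eta)\theta$ steps of the exploration from the initial set of $W$.
It leaves $qa\to\infty$ vertices marked and unexplored.
By Lemma~\ref{lem:super}, $\E[X']=(1-o(1))\E[X]$.
The theorem follows from $\Pr(X'>0)\ge\E[X']^2/\E[X^2]$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:mid}}\label{apx:mid}
A closed set of size $t\in[N,n/2]$ meets no hyperedge in exactly $s$ vertices.
For a given set, this has probability
\[
\exp\left\{-p\binom ts\binom{n-t}{q}\right\}=\exp\{-\Omega(t(t/\theta)^{s-1})\}\le\exp\{-\Omega(tL^2)\}.
\]
There are at most $(en/t)^t\le e^{(L+1)t}$ sets of size $t$.

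A stopping set of size $u\in[\theta/L^2,n/2]$ meets no hyperedge in exactly one vertex.
For a given set, this has probability $\exp\{-\Omega(um/n)\}$, and $m/n=\Omega(e^L)$ by \eqref{eq:theta}.
There are at most $(en/u)^u\le e^{2Lu}$ sets of size $u$.

Summing over $t$ and $u$ gives $\exp\{-\Omega(\theta L^4)\}+\exp\{-\Omega(\theta e^L/L^2)\}=e^{-\omega(\theta)}$.

\section{Proof of Lemma~\ref{lem:small}}\label{apx:small}
Put $\bar d:=km/n$.
A stopping set of size $u\le\theta$ with a non-isolated vertex meets no hyperedge in exactly one vertex, and meets some hyperedge in at least two.
These two events are independent, so the expected number of such sets is at most
\[
\sum_{1\le u\le\theta}\frac{n^u}{u!}\exp\{-u\bar d\,(1-O(u/n))\}\min\{1,\,O(u^2\bar d/n)\}.
\]
If $\bar d>3\log n$ or $u>\sqrt n$, the $u$-th term is at most $n^{-u/3}$.
Otherwise $u\bar d/n=o(1)$ and $ne^{-\bar d}=O(1)$, so it is at most $O(1)^uu^2(\log n)/(u!\,n)$.
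Hence the sum is $o(1)$.

\section{Contagious sets in $G(n,p)$}\label{apx:gnp}
We prove Theorem~\ref{thm:gnp}.
Here $\langle S\rangle$ is the set eventually infected from $S$, and a set is closed if no vertex outside it has $s$ neighbors in it.
Put
\[
q:=1,\qquad\lambda:=np^s,\qquad\theta:=\bigl((s-1)!/\lambda\bigr)^{1/(s-1)},
\]
and define $L$, $\kappa$ and $N$ as before. Then $p\theta=\Theta(e^{-L/s})$.
Angel and Kolesnik~\cite{ak21} proved that if $\theta\to\infty$ and $L\to\infty$, then with high probability every contagious set has size at least $(1-o(1))\kappa\theta/L$.
(Their parameter is $\vartheta=(1-1/s)^2\theta$.)
The threshold value of $\mu$ corresponds to $\ell L\sim\kappa\theta$, and $L\sim\frac{s}{s-1}\log(np)$.
So it suffices to prove Corollary~\ref{cor:upper} for $G(n,p)$.
Its proof applies with certificates of at most $sN$ edges, once we have Lemma~\ref{lem:mid} and Theorem~\ref{thm:second} in this model.

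\paragraph{Closed sets.}
A given set of size $t\ge N$ is closed with probability
\[
\Pr(\mathrm{Binom}(t,p)<s)^{n-t}\le\exp\bigl\{-\Omega\bigl((n-t)\min\{(tp)^s,tp\}\bigr)\bigr\}.
\]
Since $np=\Omega(e^{L/2})$, this is at most $e^{-\Omega(tL^2)}$ for $t\le n/2$, and at most $\exp\{-\Omega(ue^{L/2})\}$ for $u:=n-t\le n/2$.
The union bound of Appendix~\ref{apx:mid} gives Lemma~\ref{lem:mid}.

\paragraph{Witnesses.}
We use the templates of Section~\ref{sec:second} with $q=1$, so Lemma~\ref{lem:sparse} is unchanged.
A witness $W$ is now the graph in which each vertex outside the initial set is joined to its $s$ parents.
Let $\cA_W$ be the event that $W$ is an induced subgraph of $G(n,p)$ and that no vertex outside $V(W)$ has $s$ neighbors in $\phi([t_{J-1}])$.
On $\cA_W$, the layers are the successive rounds of infection, so each initial set again belongs to at most $R$ witnesses counted by $X$.
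Let $\varpi:=\Pr(\mathrm{Binom}(t_{J-1},p)\ge s)$. Then $n\varpi\le\lambda\sum_jb_j=O(\theta)$, and
\[
\pi:=\Pr(\cA_W)=p^{saJ}(1-p)^{\binom T2-saJ}(1-\varpi)^{n-T}
=p^{saJ}\exp\{-n\varpi+O(\theta e^{-L/s})\}.
\]
Hence \eqref{eq:first}, and with it Lemma~\ref{lem:first}, holds.

For a subgraph $F$ of a witness with $u$ vertices and $f$ edges, put $d(F):=u-f/s$.
Each vertex of $F$ contributes $1-i/s$ to $d(F)$, where $i$ is the number of edges of $F$ joining it to its parents.
The vertices with $i<s$ are the sources.
Large and small overlaps are defined as before.

\paragraph{Large overlaps.}
Condition on $\cA_W$ and explore from a random $\ell$-set $S'$ for at most $T$ steps, in the same order as before.
At each step, reveal all pairs between the explored vertex and the unexplored vertices, and mark the vertices that have $s$ explored neighbors.
Let $Y$ be $|S'\cap V(W)|$ plus $1/s$ times the number of revealed edges that are not in $W$ and whose unexplored end is in $V(W)$.
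If $W'$ has initial set $S'$ and $\cA_{W'}$ occurs, then $Y\ge d(W\cap W')$.
The event $\cA_W$ is decreasing in the pairs that are not edges of $W$.
So, given $\cA_W$ and the past, each such pair is an edge with probability at most $p$.
At most $T^2$ revealed pairs can contribute to $Y$. With $\zeta=n/(TL)$, we get
\[
\E[\zeta^Y\mid\cA_W]\le e^{\ell/L}(1+p\zeta^{1/s})^{T^2}=\exp\{O(\theta L^{-1/s})\}=e^{o(\theta)}.
\]
This gives \eqref{eq:hits} and Lemma~\ref{lem:large}.

\paragraph{Small overlaps.}
Suppose that $W\cap W'$ has $u$ vertices and $f$ edges.
Let $\varpi'$ be the probability that a given vertex outside $V(W)\cup V(W')$ violates the conditions of both $\cA_W$ and $\cA_{W'}$.
Then $\varpi'\le(up)^s+(2Tp)^{s+1}$, so $n\varpi'=O(u+\theta e^{-L/s})$, and
\[
\Pr(\cA_W\cap\cA_{W'})\le p^{2saJ-f}(1-2\varpi+\varpi')^{n-2T}\le\pi^2p^{-f}e^{O(u+\theta e^{-L/s})}.
\]
Thus \eqref{eq:sumF} holds with $e^{-L/s}$ in place of $e^{-L}$.
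In a random template, a given parent set contains $i$ given positions with probability at most $T^{s-i}/b_1\le L^{O(1)}T^{-i}$, and the parent sets are independent.
Summing over the at most $T^u$ ways to position the vertices of $F$, we obtain the analogue of \eqref{eq:spread}:
\[
p^{-f}\Pr(F\subseteq W')\le L^{O(u)}(T/n)^u(pT)^{-f}\le L^{O(u)}e^{-Ld(F)}.
\]
Let $D$ be the set of positions of the sources of $F$ in $W$, and let $w:=|D|$.
Then $w\le sd(F)$ and $|D\cap V_0|\le d(F)$, so $D$ satisfies \eqref{eq:adm} when $d(F)\le(1-\eta)\ell$.
As before, $F$ lies inside $D^+$.
Hence $u\le K^3w$, and at most $2^{(s+1)K^3w}$ graphs $F$ give the same $D$.
The sum in \eqref{eq:sumF} is at most
\[
\sum_{w\ge0}\binom Tw\bigl(L^{O(K^3)}e^{-L/s}\bigr)^w\le\exp\{Te^{-L/s+o(L)}\},
\]
which gives Lemma~\ref{lem:smallov}.

\paragraph{Growth to size $N$.}
Given $\cA_W$, continue the exploration from the initial set of $W$ after step $t_{J-1}$.
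This time, reveal only which vertices become marked at each step.
All that is known about an unmarked vertex is that it has fewer than $s$ explored neighbors.
So at step $t$ the unmarked vertices are marked independently, each with conditional probability at least $\binom{t-1}{s-1}p^s(1-p)^{t-s}$.
Since $pN\to0$, this is at least $(1+\eta/2)/(n-N)$ for $t_{J-1}<t\le N$.
While fewer than $N$ vertices are marked, the number of new marks per step therefore dominates a binomial variable with mean $1+\eta/2$.
As in Lemma~\ref{lem:super}, the infection reaches size $N$ with conditional probability $1-e^{-\Omega(a)}$.
Hence $\E[X']=(1-o(1))\E[X]$, and Theorem~\ref{thm:second} holds for $G(n,p)$.
This completes the proof of Theorem~\ref{thm:gnp}.

\end{document}
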